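# A short proof of the decomposition of the braided powers of simple $U_q(\mathfrak{sl}_2)$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the theorem of Berenstein and Zwicknagl that decomposes all braided symmetric and exterior powers of a simple $U_q(\mathfrak{sl}_2)$-module. The upper bounds come from the leading coefficient of a highest weight vector and the even rank of a skew-symmetric matrix. The lower bounds for the symmetric powers come from the tensor powers of one explicit vector.

## 1. Introduction

Let $q$ be an indeterminate, and let $V=V_\ell$ be the simple $U_q(\mathfrak{sl}_2)$-module of type 1 and dimension $\ell+1$ over $\mathbb C(q)$. We have
$$V\otimes V=\bigoplus_{j=0}^{\ell}V_{2\ell-2j}.$$
The braiding acts on $V_{2\ell-2j}$ by $(-1)^j$ times a power of $q^{1/2}$. The *normalized braiding* $\sigma$ is the involution acting on this summand by $(-1)^j$.

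Write $\sigma_i$ for $\sigma$ acting on factors $i,i+1$ of $V^{\otimes n}$. The *braided symmetric and exterior powers* of [BZ] are
$$S^n=\bigcap_{i=1}^{n-1}\ker(\sigma_i-1),\qquad \Lambda^n=\bigcap_{i=1}^{n-1}\ker(\sigma_i+1).$$

**Theorem** (Berenstein–Zwicknagl [BZ], Zwicknagl [Z]).

(a) *If $\ell$ is odd, then*
$$S^n\cong\bigoplus_{0\le i\le(\ell-1)/2}V_{n\ell-4i}\quad(n\ge2),\qquad \Lambda^n=0\quad(n\ge3).$$

(b) *If $\ell$ is even, then*
$$S^n\cong\bigoplus_{0\le i\le n\ell/4}V_{n\ell-4i}\quad(n\ge2),$$
$$\Lambda^3\cong\bigoplus_{\ell/2\le i\le(3\ell-2)/4}V_{3\ell-4i-2},\qquad \Lambda^n=0\quad(n\ge4).$$

The same formulas describe the graded components of the algebras $T(V)/\langle\Lambda^2\rangle$ and $T(V)/\langle S^2\rangle$. Indeed, these components are dual to the braided powers of $V^*$, and all the modules involved are self-dual.

### Previous work

Berenstein and Zwicknagl [BZ] determined $S^3$ and the exterior powers, and conjectured the formula for $S^n$. Their computation of the cubes uses quantum Howe duality and a theorem on the relative position of two bases in weight spaces of $U_q(\mathfrak{gl}_3)$-modules.

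Zwicknagl [Z] treated all $n$, starting from the result for cubes. For odd $\ell$ he uses the Howe duality bases again, together with a count of monomials in a Poisson quotient of the classical symmetric algebra. For even $\ell$ he studies the generators and relations of a subalgebra of a quantum Veronese algebra.

I know of no other proof of the full theorem. Chirvasitu and Tucker-Simmons [CT] showed, for every semisimple Lie algebra, that $[S^3]-[\Lambda^3]$ has its classical value in the Grothendieck group. This does not determine either term.

### What is new

The contribution is the proof. It assumes only complete reducibility, the description of the simple modules, and the Clebsch–Gordan rule, for $\mathfrak{sl}_2$ and $U_q(\mathfrak{sl}_2)$. In particular, it does not assume the case $n=3$. Howe duality, $U_q(\mathfrak{gl}_3)$, Poisson closures and Veronese algebras are replaced by two short observations.

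1. At $q=1$, a highest weight vector in a braided power contains the lexicographically largest monomial of its degree (Lemma 3). Multiplicity-freeness and the vanishing of $\Lambda^n$ for $n\ge4$ follow at once.
2. There is an explicit $u\in V$ such that $u\otimes u$ is fixed by $\sigma$, exactly for even $\ell$ and up to degree $\ell$ for odd $\ell$ (Lemma 5). The vector $u^{\otimes n}$ then produces every summand of $S^n$.

Several ingredients have precedents, although everything needed is proved below.

- Specialization at $q=1$ and the obstruction $e\wedge f\wedge h$ appear in [BZ, Z]. The dimension count for $\Lambda^3$ follows the idea of [BZ, Lemma 2.30].
- Up to a scalar, $e\wedge f\wedge h$ is the volume operator of angular momentum theory [C, LL]. For three factors, the dimension of its kernel is well known in that subject.
- The vector $u$ is a spherical vector for a twisted primitive element, as in Koornwinder [K], truncated when $\ell$ is odd.
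- The classical claim in §5.3 is a form of the binary case of [AC, Theorem 1.1], also proved there by induction on $n$. Here it follows from positivity of coefficients.

## 2. Polynomial models

Let $P_m$ be the space of complex polynomials in $x$ of degree at most $m$. It is the simple $\mathfrak{sl}_2$-module of highest weight $m$, with
$$e=\partial_x,\qquad f=mx-x^2\partial_x,\qquad h=m-2x\partial_x .$$
We view $P_{m_1}\otimes\dots\otimes P_{m_n}$ as a space of polynomials in $x_1,\dots,x_n$. The operators in the $i$-th variable are $e_i,f_i,h_i$, and $e,f,h$ denote their sums. A homogeneous polynomial of degree $k$ has weight $\sum m_i-2k$. A *highest weight vector* is a nonzero homogeneous polynomial killed by $e$. Its weight is nonnegative.

Give $P_m$ the symmetric bilinear form $\langle x^i,x^j\rangle=\delta_{ij}\binom mi^{-1}$, and give tensor products the product form. The form is positive definite on real polynomials. The operators $e_i$ and $f_i$ are adjoint, and $h_i$ is self-adjoint.

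Similarly, $V$ has basis $1,x,\dots,x^\ell$, with
$$Ex^j=[j]x^{j-1},\qquad Fx^j=[\ell-j]x^{j+1},\qquad Kx^j=q^{\ell-2j}x^j,$$
where $[j]=(q^j-q^{-j})/(q-q^{-1})$. The coproduct is
$$\Delta E=E\otimes1+K\otimes E,\qquad \Delta F=F\otimes K^{-1}+1\otimes F,\qquad \Delta K=K\otimes K.$$

We record one consequence of the Clebsch–Gordan rule. The summand $P_{2\ell-2j}\otimes P_m$ of $P_\ell\otimes P_\ell\otimes P_m$ has a highest weight vector of total degree $k$ exactly when $0\le k-j\le\min(2\ell-2j,m)$. Hence the degree $k$ part of $\ker e$ is a direct sum of lines, one in $P_{2\ell-2j}\otimes P_m$ for each integer $j$ with
$$\max(0,k-m)\le j\le\min(k,2\ell-k).\tag{1}$$
The same holds for $\ker E$ in $V\otimes V\otimes V_m$.

## 3. Specialization at $q=1$

Let $A\subset\mathbb C(q)$ be the local ring of functions regular at $q=1$, and put $t=q-1$. Let $\mathcal L\subset V^{\otimes n}$ consist of the polynomials with coefficients in $A$. A bar denotes evaluation at $q=1$. For a submodule $M\subset V^{\otimes n}$, put
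$$\overline M=\{\bar w: w\in M\cap\mathcal L\}\subset P_\ell^{\otimes n}.$$

**Lemma 1.** *$\overline M$ is an $\mathfrak{sl}_2$-submodule. The multiplicity of $P_m$ in $\overline M$ equals that of $V_m$ in $M$.*

*Proof.* The operators $E,F$ preserve $M\cap\mathcal L$ and reduce to $e,f$. The quotient $\mathcal L/(M\cap\mathcal L)$ is torsion-free over the principal ideal domain $A$. So in each degree, $M\cap\mathcal L$ is a direct summand of $\mathcal L$. Thus $M$ and $\overline M$ have the same weight multiplicities, and these determine the decompositions. ∎

For distinct indices $a,b,c$, define an operator on $P_{m_1}\otimes\dots\otimes P_{m_n}$ by
$$\Omega_{abc}=\det\begin{pmatrix}e_a&f_a&h_a\\ e_b&f_b&h_b\\ e_c&f_c&h_c\end{pmatrix}.$$
Entries in different rows commute, so the determinant is unambiguous. It commutes with $\mathfrak{sl}_2$, because $\bigwedge^3\mathfrak{sl}_2$ is the trivial module. It is skew-adjoint, because taking adjoints exchanges the first two columns.

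**Lemma 2.** *The polynomials in $\overline{S^n}$ are symmetric, and those in $\overline{\Lambda^n}$ are antisymmetric. All of them are killed by every $\Omega_{abc}$.*

*Proof.* We expand $\sigma$ to first order in $t$ and then compare the two sides of the braid relation.

*Order zero.* The module $P_\ell\otimes P_\ell$ is multiplicity-free, with highest weight vectors $(x_1-x_2)^j$. By Lemma 1, $\overline{S^2}$ and $\overline{\Lambda^2}$ are therefore its symmetric and antisymmetric parts. Lifting bases of these two spaces gives an $A$-basis of $\mathcal L$ consisting of eigenvectors of $\sigma$. So $\sigma$ has entries in $A$ and reduces to the flip $\tau$. This proves the first assertion.

*Order one.* Write $R=\tau\sigma=1+t\rho$ and $r=\bar\rho$. From $\sigma^2=1$ we get $\tau r\tau=-r$. Since $[j]\equiv j \pmod{t^2}$, we have
$$\Delta E\equiv e+t\,h_1e_2,\qquad \Delta F\equiv f-t\,f_1h_2\pmod{t^2}.$$
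As $\sigma$ is a module map, $R\,\Delta X=\tau(\Delta X)\tau\,R$ for $X=E,F$. The terms of order $t$ give
$$[e,r]=h_1e_2-e_1h_2,\qquad [f,r]=h_1f_2-f_1h_2 .$$
The operator $f_1e_2-e_1f_2$ also satisfies these two equations and anticommutes with $\tau$. Its difference from $r$ is thus an endomorphism of a multiplicity-free module, and so commutes with $\tau$. The difference also anticommutes with $\tau$, so it is zero:
$$r=f_1e_2-e_1f_2.$$

*The braid relation.* Let $n\ge3$. Using double subscripts to indicate tensor factors, we have
$$\begin{aligned}\tau_{13}(\sigma_2\sigma_1\sigma_2-\sigma_1\sigma_2\sigma_1)&=R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}\\ &\equiv t^2\big([r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]\big)\pmod{t^3}.\end{aligned}$$
The three commutators are
$$h_1(e_2f_3-f_2e_3),\qquad h_2(f_1e_3-e_1f_3),\qquad h_3(e_1f_2-f_1e_2),$$
and their sum is $\Omega_{123}$.

The left side kills every $w$ in $S^n\cap\mathcal L$ or $\Lambda^n\cap\mathcal L$. Dividing by $t^2$ and setting $t=0$ gives $\Omega_{123}\bar w=0$. Since $\bar w$ is symmetric or antisymmetric, every $\Omega_{abc}$ kills it. ∎

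## 4. Upper bounds

Call a highest weight vector in $P_{m_1}\otimes\dots\otimes P_{m_n}$ *special* if every $\Omega_{abc}$ kills it. For $n\le2$ this is no condition. By Lemma 2, all highest weight vectors in $\overline{S^n}$ and $\overline{\Lambda^n}$ are special.

The *greedy monomial* of degree $k$ is the lexicographically largest monomial of that degree in the tensor product. Its exponent of $x_1$ is as large as possible, then that of $x_2$, and so on.

**Lemma 3.** *Let $w$ be special of degree $k$, with $n\ge2$. As a polynomial in $x_1$, it has degree $\min(k,m_1)$, and its leading coefficient is special. Consequently, the greedy monomial occurs in $w$, and any two special vectors of degree $k$ are proportional.*

*Proof.* Write
$$w=x_1^d\,g(x_2,\dots,x_n)+(\text{lower powers of }x_1),\qquad g\ne0.$$
Put $e'=\sum_{j\ge2}e_j$ and $h'=\sum_{j\ge2}h_j$. Take the coefficient of $x_1^d$ in $ew=0$, and in $\Omega_{abc}w=0$ for $a,b,c\ge2$. This shows that $g$ is special. In particular, $e'g=0$ and $h'g=\mu g$ with $\mu\ge0$.

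If $d=m_1$, then $d=\min(k,m_1)$. Suppose that $d<m_1$. For distinct $i,j\ge2$, the coefficient of $x_1^{d+1}$ in $\Omega_{1ij}w$ is $(m_1-d)(h_ie_j-h_je_i)g$. Hence
$$h_ie_jg=h_je_ig,$$
and this holds trivially for $i=j$ too. Summing over $j\ge2$ gives
$$0=h_ie'g=h'e_ig=(\mu+2)\,e_ig .$$
So every partial derivative of $g$ vanishes. Thus $g$ is constant and $d=k$, as required.

By induction on $n$, the greedy monomial occurs in $w$. (In one variable, a special vector is constant.) Given two special vectors of degree $k$, some nontrivial linear combination of them omits the greedy monomial, and is therefore zero. ∎

**Lemma 4.** *If $n\ge3$ and $P_\ell^{\otimes n}$ has a special vector $w$ of degree $k\le2\ell$, then $\min(k,(n-2)\ell)$ is even.*

*Proof.* Put $m=(n-2)\ell$. Setting $x_3=\dots=x_n$ defines a module map $P_\ell^{\otimes(n-2)}\to P_m$, by the chain rule. The resulting map
$$P_\ell^{\otimes n}\to P_\ell\otimes P_\ell\otimes P_m$$
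intertwines $\sum_{j\ge3}\Omega_{12j}$ with $\Omega_{123}$. The image of $w$ is nonzero, because its greedy monomial involves only $x_1$ and $x_2$. So the image is special.

Let $H$ be the degree $k$ part of $\ker e$ in $P_\ell\otimes P_\ell\otimes P_m$. By Lemma 3, the kernel of $\Omega_{123}$ on $H$ has dimension exactly one. In a real orthonormal basis of $H$, this operator is a skew-symmetric matrix, so its rank is even. Hence $\dim H$ is odd.

The two endpoints in (1) therefore have the same parity. The upper one is congruent to $k$ modulo $2$, and the lower one equals $k-\min(k,m)$. So $\min(k,m)$ is even. ∎

By Lemmas 1–3, $S^n$ and $\Lambda^n$ are multiplicity-free. It remains to find the degrees $k$ of their highest weight vectors. Degree $k$ corresponds to the summand $V_{n\ell-2k}$, so always $k\le n\ell/2$.

### 4.1. Symmetric powers

We claim that the degree $k$ of a symmetric special vector $w\in P_\ell^{\otimes n}$, $n\ge2$, satisfies
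$$k\text{ is even},\qquad\text{and}\qquad k\le\ell\ \text{ if }\ell\text{ is odd}.\tag{2}$$

We use induction on $n$. For $n=2$, the vector $w$ is a multiple of $(x_1-x_2)^k$ with $k\le\ell$, and symmetry makes $k$ even.

Let $n\ge3$. If $k\le\ell$, then $k$ is even by Lemma 4. If $k>\ell$, then by Lemma 3 the coefficient of $x_1^\ell$ is a symmetric special vector in $n-1$ variables. So its degree $k-\ell$ satisfies (2).

For even $\ell$, this shows that $k$ is even. For odd $\ell$, it shows that $k$ is odd and $k\le2\ell$. But then $\min(k,(n-2)\ell)$ equals $\ell$ if $n=3$ and $k$ if $n\ge4$. Both are odd, contradicting Lemma 4.

This proves (2). Writing $k=2i$, we see that only the summands listed in the theorem can occur in $S^n$.

### 4.2. Exterior powers

Let $w\in P_\ell^{\otimes n}$ be antisymmetric and special, with $n\ge3$. Every monomial of $w$ has pairwise distinct exponents. The greedy monomial has exponents of the form $(\ell,\dots,\ell,s,0,\dots,0)$. So $n=3$, and these exponents are $(\ell,s,0)$ with $0<s<\ell$.

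Lemma 4, with $k=\ell+s$, shows that $\ell$ is even. The coefficient of $x_1^\ell$ is an antisymmetric nonzero multiple of $(x_2-x_3)^s$, so $s$ is odd. The weight $\ell-2s$ of $w$ is nonnegative.

Thus $\Lambda^n=0$ for $n\ge4$, and $\Lambda^3=0$ for odd $\ell$. For even $\ell$, the only possible summands of $\Lambda^3$ are
$$V_{\ell-2s},\qquad s\text{ odd},\quad 1\le s\le\ell/2.\tag{3}$$
With $s=2i+1-\ell$, this is the list in the theorem.

## 5. Lower bounds

### 5.1. The exterior cube

Let $\ell$ be even and let $s$ be as in (3). Let $H$ be the degree $\ell+s$ part of $\ker E$ in $V^{\otimes3}$. The range (1) is $s\le j\le\ell-s$. Both endpoints are odd, so more than half of these $j$ are odd. Hence
$$\dim\big(H\cap(\Lambda^2\otimes V)\big)>\tfrac12\dim H.$$
Decomposing the last two factors first gives the same inequality for $H\cap(V\otimes\Lambda^2)$. These two subspaces of $H$ must meet nontrivially, so $V_{\ell-2s}$ occurs in $\Lambda^3$.

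### 5.2. Symmetric powers in degrees $k\le\ell$

Put $B=E-FK$. Then $\Delta B=B\otimes1+K\otimes B$, and
$$Bx^j=[j]x^{j-1}-q^{\ell-2j}[\ell-j]x^{j+1}.$$
Define
$$u=\sum_{0\le j\le\ell/2}c_jx^{2j},\qquad c_0=1,\qquad c_{j+1}=q^{\ell-4j}\frac{[\ell-2j]}{[2j+2]}\,c_j .$$
The terms of $Bu$ cancel in pairs, except for the last. So $Bu=0$ for even $\ell$, and $Bu$ is a multiple of $x^\ell$ for odd $\ell$. The coefficients of $u$ lie in $A$, and $\bar c_j=\binom{\ell/2}{j}>0$.

**Lemma 5.** *If $\ell$ is even, then $u^{\otimes n}\in S^n$. For every $\ell$, the homogeneous components of $u^{\otimes n}$ of degree at most $\ell$ lie in $S^n$.*

*Proof.* Put $z=(1-\sigma)(u\otimes u)\in\Lambda^2$. It has components only in even degrees. The vector
$$Bz=(1-\sigma)(Bu\otimes u+Ku\otimes Bu)$$
is zero for even $\ell$, and has no component of degree less than $\ell$ for odd $\ell$.

Suppose that $z\ne0$, and let $z_d$ be its nonzero component of lowest degree $d$. The component of $Bz$ of degree $d-1$ is $Ez_d$. This is nonzero, because $d$ is even and all highest weight vectors of $\Lambda^2$ have odd degree. Therefore $\ell$ is odd and $d>\ell$.

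Both assertions now follow from
$$(1-\sigma_i)u^{\otimes n}=u^{\otimes(i-1)}\otimes z\otimes u^{\otimes(n-i-1)}.\qquad∎$$

**Lemma 6.** *Let $M\subset P_{m_1}\otimes\dots\otimes P_{m_n}$ be a submodule, with $n\ge2$, and let $k\le\min(m_1,m_2)$ be even. Suppose that $M$ contains a polynomial $p$ in $x_1^2,\dots,x_n^2$ with nonnegative coefficients, in which $x_1^k$ occurs. Then $M$ has a highest weight vector of degree $k$.*

*Proof.* Put $v=(x_1-x_2)^k$, so that $ev=0$. The monomials of $v$ with even exponents have positive coefficients. Hence $\langle p,v\rangle>0$.

If $M$ had no highest weight vector of degree $k$, the degree $k$ component of $p$ would equal $fg$ for some $g\in M$. Then $\langle p,v\rangle=\langle g,ev\rangle=0$, a contradiction. ∎

For even $k\le\ell$, the degree $k$ component of $\bar u^{\otimes n}$ lies in $\overline{S^n}$ by Lemma 5. By Lemmas 6 and 1, $V_{n\ell-2k}$ occurs in $S^n$. This completes the proof for odd $\ell$.

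### 5.3. The remaining degrees for even $\ell$

Let $\ell$ be even. On $P_m$ we have $e-f=(1+x^2)\partial_x-mx$. For even $m$, its kernel is therefore spanned by $(1+x^2)^{m/2}$. In particular, $e-f$ kills $\bar u=(1+x^2)^{\ell/2}$ and all its tensor powers.

Let $N_n$ be the $\mathfrak{sl}_2$-module generated by $\bar u^{\otimes n}$. By Lemma 5, $N_n\subset\overline{S^n}$. We claim that, for $n\ge2$, the module $P_{n\ell-2k}$ occurs in $N_n$ for every even $k$ with $0\le k\le n\ell/2$.

For $k\le\ell$ this is Lemma 6, which settles $n=2$. We proceed by induction on $n$. Let $k>\ell$, and put
$$m=(n-1)\ell-2(k-\ell)=(n\ell-2k)+\ell\ \ge\ \ell.$$
By induction, $P_m$ occurs in $N_{n-1}$. By complete reducibility, there is a module map $\pi:P_\ell^{\otimes(n-1)}\to P_m$ that does not kill the generator $\bar u^{\otimes(n-1)}$.

The image of this generator is killed by $e-f$. After rescaling $\pi$, we therefore have
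$$(1\otimes\pi)(\bar u^{\otimes n})=(1+x_1^2)^{\ell/2}(1+x_2^2)^{m/2}\in P_\ell\otimes P_m .$$
By Lemma 6, the module $(1\otimes\pi)(N_n)$ has a highest weight vector of degree $\ell$. Its weight is $m-\ell=n\ell-2k$. So $P_{n\ell-2k}$ occurs in a quotient of $N_n$, and hence in $N_n$. This proves the claim.

By Lemma 1, every summand allowed by §4 occurs, and each occurs once. The theorem is proved. ∎
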